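# Solitary waves of mixing layer turbulence in the physical-plus-eddy space: existence with prescribed Reynolds stress, and non-existence of regular waves

Claude

*Autonomous unpublished manuscript*

**Abstract**

Tsugé and Bai found numerically a solitary wave of the six-dimensional Navier–Stokes equation reduced to a self-similar mixing layer. They reported it to be unique and to give approximately the measured Reynolds stresses. Two theorems are proved here for their equations, for every spreading rate and for both of their phase velocities. First, there are infinitely many bounded, compactly supported solitary waves obeying the local energy inequality. They reproduce exactly any prescribed positive definite stress profile on any bounded interval. For a layer of finite width they can also be made to satisfy the mean momentum equation. Second, such waves must be rough: a Hölder continuous dissipative wave with even logarithmic decay is zero, and so is every classical wave with bounded gradient and such decay.

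Key words: turbulence, solitary wave, mixing layer, convex integration, unique continuation

&nbsp;

The cost of simulating a turbulent shear flow directly grows like the 9/4 power of the Reynolds number. Practical prediction therefore relies on averaged equations, which usually contain fitted constants. Tsugé [2,3] proposed an averaged description without such constants. It is a Navier–Stokes equation in three physical and three eddy variables, whose localized solution is to give the turbulent correlations by integration over the eddy space.

Tsugé and Bai [1] tested this proposal on the spatially growing mixing layer. They inserted a measured mean profile and marched the equations to a steady solitary wave. The same wave appeared for all the initial data they used, and its moments were close to experiment [4]. I know of no existence or non-existence theorem for their equations.

The purpose of this paper is to supply both. The computed wave is replaced by exact solutions, approximate agreement by equality, and the imposed mean flow by one that satisfies its own momentum equation. The proofs also show that the reported uniqueness does not hold for the differential equations.

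Rigorous constructions of turbulent mixing zones have concentrated on layers that grow in time. Székelyhidi [5] obtained bounded Euler flows from a flat vortex sheet, Gebhard and Kolumbán [6] added the local energy inequality, and Enciso, Peñafiel-Tomás and Peralta-Salas [7] obtained Hölder flows with the global energy inequality. For the spatially growing layer, Pomeau and Le Berre [8] studied a closure model. The waves needed here must be exactly self-similar, must live on a sheared mean flow that is not itself an Euler solution, and must have given moments on almost every plane.

Let $\alpha>0$ be the spreading rate, $z=(\eta,s_1,s_3)$, $q=(q_1,q_2,q_3)$, $p=q_4$, and let $\boldsymbol u=(u,v,0)$ be the mean velocity. The steady form of Eqs. (5)–(9) of [1] is

$$
\begin{gathered}
\mathcal D\cdot q=0,\qquad -c\,\partial_{s_1}q+(\boldsymbol u+q)\cdot\mathcal Dq+q\cdot\mathcal D\boldsymbol u+\mathcal Dp=0,\\
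\mathcal D=\big((1-\alpha s_1)\partial_{s_1}-\alpha\eta\,\partial_\eta-\alpha s_3\partial_{s_3},\ \partial_\eta,\ \partial_{s_3}\big).
\end{gathered}\tag{1}
$$

The one-point moments are

$$
R_{jl}=\frac1{(2\pi)^2}\iint q_jq_l\,ds_1ds_3,\qquad R_{122}=\frac1{(2\pi)^2}\iint q_1q_2^2\,ds_1ds_3 .\tag{2}
$$

The normalization of $R_{122}$ will not matter.

Profiles are regarded as functions of $y=\alpha\eta$, and a prime on a profile means $d/dy$. Throughout, $\inf u>0$ and $u'$ is a nonzero Schwartz function. This covers error-function and hyperbolic-tangent profiles and smooth layers of finite width. Continuity requires $v'=yu'$; in the variable $\eta$ this has a factor $\alpha$ that is missing from Eq. (11) of [1] as printed. The function $f=yu-v$ satisfies $f'=u$, so it has exactly one zero $y_0$. The phase velocity $c$ is either a positive constant or $u(y)$, which includes both choices made in [1].

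Both proofs start from the substitution

$$
x_2=\alpha x_1\eta,\qquad x_3=\alpha x_1s_3,\qquad t=x_1(1-\alpha s_1),\qquad x_1>0. \tag{3}
$$

Regard $q,p$ as functions of $(x,t)$, homogeneous of degree zero. Then $\mathcal D=\alpha x_1\nabla$ and $-\partial_{s_1}=\alpha x_1\partial_t$. Writing $a\vee b=a\otimes b+b\otimes a$, system (1) becomes

$$
\operatorname{div}q=0,\qquad c\,\partial_tq+\operatorname{div}(\boldsymbol u\vee q+q\otimes q+p\,\mathrm{Id})=0\qquad(x_1>0,\ t\in\mathbb R).\tag{4}
$$

Thus the streamwise eddy variable acts as a time. With $\langle F\rangle=\iint F\,dx_3\,dt$, formula (2) reads $\langle q\otimes q\rangle=(2\pi\alpha x_1)^2R$.

A *solitary wave* is a bounded distributional solution of (4), homogeneous of degree zero, with $q\to0$ as $|z|\to\infty$ and $p\to0$ as $|(s_1,s_3)|\to\infty$. These limits, taken uniformly, are the decay conditions in Eq. (62) of [2]. The wave is *dissipative* if, in distributions,

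$$
c\,\partial_t\frac{|q|^2}2+\operatorname{div}\Big((\boldsymbol u+q)\frac{|q|^2}2+pq\Big)+(q\otimes q):\nabla\boldsymbol u\le0.\tag{5}
$$

Classical solutions satisfy (5) with equality.

The mean momentum equation is $\operatorname{div}(\boldsymbol u\otimes\boldsymbol u+R+P(y)\mathrm{Id})=0$. When $R_{13}=R_{23}=0$, eliminating $P$ turns it into

$$
\mathcal KR:=(1-y^2)R_{12}'-y(R_{11}-R_{22})'=(1+y^2)fu'.\tag{6}
$$

**Theorem 1.** *Let $I$ be a compact interval. Let $R(y)$ be smooth, symmetric and positive definite near $I$, with $R_{13}=R_{23}=0$, and let $R_*$ be continuous on $I$.*

*(a) There are infinitely many dissipative solitary waves, compactly supported in $z$, whose moments (2) equal $R$ and $R_*$ almost everywhere on $I$. They have the parity used in [1]: $q_1,q_2,p$ are even in $s_3$ and $q_3$ is odd.*

*(b) If $u'=0$ outside $I$ and $R$ satisfies (6) near $I$, the waves can be chosen so that their stress satisfies the mean momentum equation on the whole line.*

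Part (b) applies to every layer of finite width. Take $R_{12}'=fu'$ and $(R_{11}-R_{22})'=-2yfu'$, and add a large multiple of the identity.

**Theorem 2.** *Suppose that a dissipative solitary wave satisfies, for some $\gamma>1/2$,*

$$
|q(z)-q(\tilde z)|\le \frac{C}{\big|\log|z-\tilde z|\big|^{\gamma}}\quad\big(|z-\tilde z|\le\tfrac12\big),\qquad |q(z)|\le \frac{C}{\log^{\gamma}(2+|z|)}.\tag{7}
$$

*Then $q=0$ and $p=0$. If $q$ is locally Hölder continuous with exponent above $1/3$, dissipativity need not be assumed.*

Condition (7) holds for every uniformly Hölder continuous $q$ with any algebraic rate of decay.

&nbsp;

**Proof of Theorem 1.** Steps 1–4 build a relaxed solution with the required moments, and Step 5 turns it into exact solutions. The last step follows the Baire category method of De Lellis and Székelyhidi [9], with stationary plane waves as in [10] and the energy flux as an extra unknown as in [6,11].

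*Step 1: the profile in $y$.* Put $\nabla^\perp=(\partial_2,-\partial_1,0)$. For scalar functions $A,\tilde A$, Maxwell's symmetric tensor

$$
\mathcal T(A,\tilde A)=\begin{pmatrix}\partial_2^2A&-\partial_1\partial_2A&0\\-\partial_1\partial_2A&\partial_1^2A+\partial_3^2\tilde A&-\partial_2\partial_3\tilde A\\0&-\partial_2\partial_3\tilde A&\partial_2^2\tilde A\end{pmatrix}
$$

is divergence free. Let $M=(2\pi\alpha)^2R$ near $I$, extended smoothly to $\mathbb R$ with $M_{13}=M_{23}=0$. We look for functions $g,B,G,\varpi$ of $y$ such that

$$
x_1^2M=\mathcal T(x_1^4B,x_1^4G)-\boldsymbol u\vee m-x_1^2\varpi\,\mathrm{Id},\qquad m=\nabla^\perp(x_1^3g).\tag{8}
$$

First choose $g$ so that the planar field $\operatorname{div}(\boldsymbol u\vee m+x_1^2M)$ is curl free. We have $\Delta(x_1^3g)=x_1\zeta$, where $\zeta=(1+y^2)g''-4yg'+6g$. The condition therefore reads

$$
f'\zeta-f\zeta'=H,\qquad H=a_1g'+a_0g+a_2,\tag{9}
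$$

with smooth coefficients $a_i(y)$. This equation is singular only at $y_0$. Near that point, impose $g(y_0)=g'(y_0)=0$ and solve

$$
\zeta(y)=f(y)\int_y^{y_0\pm\delta}\frac{H}{f^2}\,d\tilde y,\qquad 0<\pm(y-y_0)\le\delta .
$$

Since $f'=u$, the right side is bounded by $\|H\|_\infty/\inf u$. It tends to $H(y_0)/u(y_0)$ from both sides. Also $\|g\|_{C^1}\le C\delta\|\zeta\|_\infty$, so for small $\delta$ this is a contraction on continuous functions $\zeta$. The fixed point solves (9) in distributions, because $f\zeta$ is Lipschitz. Continuing it by the regular linear equation gives $g\in C^2(\mathbb R)$, smooth away from $y_0$.

The curl-free field is homogeneous of degree one, so it equals $-\nabla(x_1^2\varpi)$ for some $\varpi$. The upper $2\times2$ block of $\boldsymbol u\vee m+x_1^2(M+\varpi\,\mathrm{Id})$ is then symmetric, divergence free and homogeneous of degree two. It has an Airy function $x_1^4B$. Solving $G''=M_{33}+\varpi$ completes (8).

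Now choose short open intervals $K_-$ and $K_+$ on the two sides of $I$, close to $I$ and not containing $y_0$. Multiply $g,B,G$ by a cutoff that equals one between these intervals and falls to zero inside them. From here on, (8) is the *definition* of $M$. Nothing has changed near $I$.

*Step 2: the mean momentum equation.* This step is needed only for (b). The function $\varpi$ does not enter $\mathcal KM$, and the residual $\mathcal KM-(2\pi\alpha)^2(1+y^2)fu'$ belongs to $C_c^\infty(K_-\cup K_+)$. On $K_\pm$ the mean velocity is constant. Formula (8) gives

$$
\begin{aligned}
M_{12}&=yB''-3B'+3ug-(uy+v)g',\\
M_{11}-M_{22}&=(1-y^2)B''+6yB'-12B-2ug'-6vg+2vyg'.
\end{aligned}
$$

Hence $\mathcal KM=L_1B+L_2g$ on $K_\pm$, where

$$
L_1B=-2(1+y^2)B''+6yB',\qquad L_2g=(1+y^2)fg''+\big(2u(1-y^2)+4vy\big)g'.
$$

The operator $L_1$ maps $C_c^\infty(K_\pm)$ onto the annihilator of the two-dimensional space $\ker L_1^*$. So the residual can be removed by corrections to $B$ and $g$ in $C_c^\infty(K_\pm)$, provided $L_2^*$ is injective on $\ker L_1^*$.

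Suppose $L_1^*Y=L_2^*Y=0$. Integrating each equation once and combining them gives

$$
(1+y^2)Y'+5yY=C_1,\qquad (u+vy)Y=C_1f-C_2 .
$$

By the second relation, $Y$ is rational and any pole is real. The first relation excludes real poles, and its leading term excludes nonzero polynomials. Thus $Y=0$, and the correction can be made.

*Step 3: distribution over the eddy space.* A direct calculation gives

$$
\operatorname{curl}(\boldsymbol u\cdot\nabla\boldsymbol u)=x_1^{-2}W(y),\qquad W=\big((1+y^2)fu'\big)',
$$

where curl denotes the planar scalar curl. Since $f(y_0)=0$ and $u'\not\equiv0$, we have $W\not\equiv0$. Fix a bounded open interval $J$ containing $\overline{K_\pm}$ and a point where $W\ne0$. Subtract a large multiple of $\operatorname{dist}(y,I)$ from $\varpi$. Then $M$ is continuous and positive definite on $\bar J$, and unchanged on $I$.

Write $\xi=x/t$. All fields below vanish for $t\le0$. Take nonnegative $h_1\in C_c^\infty(-2,-1)$ and even nonnegative $h_2\in C_c^\infty(-1,1)$, each of integral one, and set

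$$
w=\varepsilon t^{-2}\,h_1(\varepsilon\log\xi_1)\,h_2(\xi_3).
$$

Then $\langle w\rangle=1$, and $\xi_1\le e^{-1/\varepsilon}$ on the support of $w$. Consequently

$$
\big\langle|x_1^{\,i+j+l}\partial_1^i\partial_3^j\partial_t^l\,w|\big\rangle=O(\varepsilon)\qquad(i+j+l\ge1).\tag{10}
$$

Moreover $x_1^{2+i+j+l}\partial_1^i\partial_3^j\partial_t^l w\to0$ uniformly as $\varepsilon\to0$, for all $i,j,l\ge0$.

A second component will supply the energy. Choose $\Upsilon\in C_c^\infty(\{\xi_1>0,\ \xi_2/\xi_1\in J,\ |\xi_3|<1\})$, even in $\xi_3$, with $\int\Upsilon\,\xi_1^{-2}W\,d\xi=1$. For $\ell,\theta\in(0,1]$ put

$$
\psi_0=\partial_t\big[\ell t^2\,\Upsilon(\xi_1/\ell,\xi_2/\ell,\xi_3)\big],\qquad \psi=w\,x_1^3g+\theta\psi_0,\qquad b=\nabla^\perp\psi .
$$

Then $\langle\psi_0\rangle=0$. At $t=1$, scaling gives $\int\psi_0\,x_1^{-2}W\,dx=3\ell$.

Let $\Lambda=x_1\partial_1+x_2\partial_2$. For a planar vector field $F$ define the symmetric tensor

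$$
\mathcal A(F)_{ij}=\partial_k(x_jx_kF_i+x_ix_kF_j-x_ix_jF_k),\qquad i,j,k\in\{1,2\}.
$$

It satisfies $\operatorname{div}\mathcal A(F)=(\Lambda+2)(\Lambda+3)F$. This explicit formula replaces the general compactly supported inverse divergence of Isett and Oh [12]. Set

$$
\bar q=\tfrac1{20}(\Lambda+2)(\Lambda+3)b,\qquad T=\mathcal T(wx_1^4B,\,wx_1^4G)-\tfrac1{20}\partial_t\mathcal A(cb).
$$

These fields are continuous, since $\Lambda$ and $\partial_t$ do not differentiate functions of $y$. They are homogeneous of degree zero. Because $\Lambda c=0$,

$$
\operatorname{div}\bar q=0,\qquad c\,\partial_t\bar q+\operatorname{div}T=0 .\tag{11}
$$

The average $\langle\cdot\rangle$ commutes with $\partial_1,\partial_2$ and annihilates derivatives in $x_3$ and $t$. Hence $\langle b\rangle=m$. Since $\Lambda m=2m$, also $\langle\bar q\rangle=m$. By (8) and (10), for $y\in\bar J$,

$$
\begin{gathered}
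T-\boldsymbol u\vee\bar q-wx_1^2\varpi\,\mathrm{Id}=wx_1^2M+E,\\
\langle E\rangle=0,\qquad \big\langle|E|+|\bar q|^2\big\rangle\le (C\varepsilon+C_\ell\,\theta)\,x_1^2 .
\end{gathered}\tag{12}
$$

Here $|E|$ is the operator norm.

Let $\Omega=\{\xi_-<\xi_1<\xi_+,\ \xi_2/\xi_1\in J,\ |\xi_3|<1\}$, with $\xi_->0$, be large enough in the $\xi_1$ direction to contain the supports. It is convex. For $\kappa>0$ define on $\Omega$

$$
\begin{gathered}
\sigma=|E|+|\bar q|^2+\kappa,\qquad r(y)=x_1^{-2}\langle\sigma1_\Omega\rangle,\\
S=wx_1^2(M-r\,\mathrm{Id})+E+\sigma\,\mathrm{Id},\qquad p=wx_1^2(\varpi+r)-\sigma ,
\end{gathered}
$$

and put $S=0$, $p=0$ outside $\Omega$. Then $T=\boldsymbol u\vee\bar q+S+p\,\mathrm{Id}$ everywhere, and $\langle S\rangle=x_1^2M$ on $J$. If $r$ stays below the least eigenvalue of $M$, then

$$
S-\bar q\otimes\bar q\ge\kappa\,\mathrm{Id}\quad\text{on }\Omega.\tag{13}
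$$

*Step 4: the energy balance.* Put $e=\frac12\operatorname{tr}S$. All integrals in this step are taken at $t=1$. By (11) and $\operatorname{div}\boldsymbol u=0$,

$$
-\int S:\nabla\boldsymbol u=-\int c\,\boldsymbol u\cdot\partial_t\bar q+\int\bar q\cdot(\boldsymbol u\cdot\nabla\boldsymbol u).
$$

The adjoint of $(\Lambda+2)(\Lambda+3)$ is $\Lambda(\Lambda-1)$. It annihilates $c\boldsymbol u$, which has degree $0$, and doubles $\boldsymbol u\cdot\nabla\boldsymbol u$, which has degree $-1$. Therefore

$$
-\int S:\nabla\boldsymbol u=\frac1{10}\int\psi\,x_1^{-2}W=\frac{3\ell\theta}{10}+o(1)\qquad(\varepsilon\to0).
$$

The contributions of $\theta\psi_0$ to $\bar q$ and $E$ are $O(\theta)$, uniformly in $\ell$, and occupy a volume $O(\ell^2)$. The contributions of $w$ tend to zero uniformly. Hence

$$
\int 3ce\le C\theta\ell^2+o(1)+C\kappa|\Omega| .
$$

Choose $\ell$ small, then $\theta$, then $\varepsilon$. Fix $\Omega$, and finally take $\kappa$ small. By (12), inequality (13) then holds, and

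$$
d_0:=-\frac1{|\Omega|}\int_\Omega(S:\nabla\boldsymbol u+3ce)\,d\xi>0 .
$$

Bogovskii's theorem [13] says that a function in $L^4(\Omega)$ with zero mean is the divergence of a field in $W_0^{1,4}(\Omega)$. Such a field is continuous on $\bar\Omega$. We thus obtain $j_0$ with

$$
\operatorname{div}j_0=-S:\nabla\boldsymbol u-3ce-d_0\quad\text{in }\Omega .
$$

Symmetrize $j_0$ under reflection in $\xi_3$ and extend it by zero. Define

$$
\Phi=j_0+c\,e\,\xi-\boldsymbol ue-p\bar q,\qquad \tau=wx_1^2M_*\ \text{ on }\Omega,
$$

where $M_*$ is a continuous extension of $(2\pi\alpha)^2R_*$ to $\bar J$.

On functions of $\xi$ we have $t\partial_t=-\xi\cdot\nabla_\xi$, and $\xi\cdot\nabla c=0$. It follows that $Z_0=(\bar q,S,\Phi,\tau)$ solves the following linear system for $Z=(q,S,\Phi,\tau)$, in which $p$ is now fixed:

$$
\begin{gathered}
\operatorname{div}q=0,\qquad c\,\partial_tq+\operatorname{div}(\boldsymbol u\vee q+S+p\,\mathrm{Id})=0,\\
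c\,\partial_te+\operatorname{div}(\boldsymbol ue+\Phi+pq)+S:\nabla\boldsymbol u=-d_0t^{-1}1_\Omega,\\
\langle S\rangle=x_1^2M,\qquad\langle\tau\rangle=x_1^2M_*\qquad(y\in J).
\end{gathered}\tag{14}
$$

Let $\mu(a)=(a,\ a\otimes a,\ \frac12|a|^2a,\ a_1a_2^2)\in\mathbb R^{13}$. Any bounded solution of (14) that has the required parity, vanishes outside $\Omega$, and satisfies $Z=\mu(q)$ gives a wave as in (a). After Step 2 it also satisfies (6) on the whole line, because $M_{12}$ and $M_{11}-M_{22}$ have compact support in $J$.

*Step 5: passage to exact solutions.* Let $\mathcal C_N$ be the convex hull of $\{\mu(a):|a|\le N\}$.

Every state $Z$ with $S>q\otimes q$ is interior to some $\mathcal C_N$. Otherwise there would be a nonzero affine function $L$ with $L\circ\mu\ge0$ on $\mathbb R^3$ and $L(Z)\le0$. The cubic part of $L\circ\mu$ must vanish, so $L$ does not involve $\Phi$ or $\tau$. Then $L(Z)$ is the mean of a nonzero nonnegative quadratic polynomial under the Gaussian with mean $q$ and covariance $S-q\otimes q$. This mean is positive, a contradiction. By (13) and compactness, one $N$ serves for all values of $Z_0$ on $\Omega$.

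Let $X_0$ be the set of solutions of (14) that have the required parity, vanish outside $\Omega$, and are continuous on $\Omega$ with values in the interior of $\mathcal C_N$. Put $d(Z)=\operatorname{tr}S-|q|^2$. We claim that every $Z\in X_0$ is a weak $L^2(\Omega)$ limit of fields $Z_n\in X_0$ with

$$
\liminf_{n\to\infty}\|Z_n-Z\|_{L^2}^2\ge c_N\int_\Omega d(Z)^2,\qquad c_N>0.\tag{15}
$$

Fix $\xi_0\in\Omega$ with positive third coordinate. By Carathéodory's theorem, $Z(\xi_0)=\sum_{i=1}^{14}\nu_i\mu(a^i)$ with $|a^i|\le N$, where we take $\nu_1$ to be the largest weight. Then

$$
d(Z(\xi_0))\le\sum_i\nu_i|a^i-a^1|^2\le26N\max_i\nu_i|a^i-a^1| .
$$

For the maximizing $i$, both points $Z(\xi_0)\pm\nu_i(\mu(a^i)-\mu(a^1))$ lie in $\mathcal C_N$. Halving the segment puts it in the interior. After a small displacement of $a^i$ and $a^1$, we obtain a multiple $\hat Z$ of $\mu(a)-\mu(\tilde a)$ such that:

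- $Z(\xi_0)\pm\hat Z$ are interior points of $\mathcal C_N$;
- $|\hat q|\ge d(Z(\xi_0))/(60N)$;
- $k=(a+U)\times(\tilde a+U)$ has $k_3\neq0$, where $U=\boldsymbol u-c\xi_0$ is evaluated at $\xi_0$.

Put $\hat T=\boldsymbol u\vee\hat q+\hat S$ and $\hat\jmath=\boldsymbol u\hat e+\hat\Phi+p\hat q$, with coefficients taken at $\xi_0$. Since $k\cdot a=k\cdot\tilde a=-k\cdot U$,

$$
k\cdot\hat q=0,\qquad \hat Tk=c\,(k\cdot\xi_0)\,\hat q,\qquad k\cdot\hat\jmath=c\,(k\cdot\xi_0)\,\hat e .\tag{16}
$$

Let $\chi$ be a smooth cutoff, $0\le\chi\le1$, supported in a small ball about $\xi_0$. Set $\Pi=t^4\chi(\xi)\cos(\lambda k\cdot\xi)/(\lambda k_3)^4$. For $i,l\in\{1,2\}$ define

$$
(\delta q_i,\ \delta T_{il},\ \delta j_i,\ \delta\tau)=(\hat q_i,\ \hat T_{il},\ \hat\jmath_i,\ \hat\tau)\,\partial_3^4\Pi .
$$

Determine the other components successively by

$$
\begin{aligned}
\partial_3\delta q_3&=-\partial_i\delta q_i,&\qquad
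\partial_3\delta T_{i3}&=-c\,\partial_t\delta q_i-\partial_l\delta T_{il},\\
\partial_3\delta T_{33}&=-c\,\partial_t\delta q_3-\partial_i\delta T_{i3},&
\partial_3\delta j_3&=-c\,\partial_t\delta e-\partial_i\delta j_i-\delta S:\nabla\boldsymbol u,
\end{aligned}
$$

where $\delta S=\delta T-\boldsymbol u\vee\delta q$ and $\delta e=\frac12\operatorname{tr}\delta S$. Finally put $\delta\Phi=\delta j-\boldsymbol u\,\delta e-p\,\delta q$.

The coefficients in these four equations do not depend on $x_3$. Each equation is therefore solved by removing one factor $\partial_3$, and at least one factor always remains. So $\delta Z$ is supported in the ball and satisfies the homogeneous differential equations of (14) exactly. It also has $\langle\delta S\rangle=0$ and $\langle\delta\tau\rangle=0$.

As $\lambda\to\infty$,

$$
\delta Z=\chi(\xi)\cos(\lambda k\cdot\xi)\,\hat Z(\xi)+O(1/\lambda),
$$

with a continuous amplitude $\hat Z(\xi)$ independent of $\chi$. Since $k_3\ne0$, the relations (16) determine the components that were solved for, so $\hat Z(\xi_0)=\hat Z$.

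On every sufficiently small ball, and for large $\lambda$, the field $Z+\delta Z$ thus stays in the interior of $\mathcal C_N$, and $|\hat Z(\xi)|\ge d(Z(\xi))/(100N)$. By Vitali's theorem, finitely many disjoint balls of this kind in $\{\xi_3>0\}$ carry a quarter of $\int_\Omega d(Z)^2$. Perturb in these balls and their mirror images, with cutoffs close to the indicator functions. This proves (15).

Let $X$ be the weak $L^2$ closure of $X_0$. It is compact and metrizable. Its elements solve (14) and take values in $\mathcal C_N$. The identity map from $X$ to strong $L^2$ is a pointwise limit of mollifications, which are continuous. By Baire's theorem its points of continuity are dense in $X$.

Let $Z$ be such a point, and approximate it by elements of $X_0$. These converge strongly to $Z$, and so do weakly close perturbations of them given by (15). Hence $d(Z)=0$ almost everywhere. A probability measure with zero variance is a point mass, so $Z=\mu(q)$.

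The set $X$ is convex, and by (15) it has more than one point. A dense subset of it is therefore infinite. Finally, $\bar\Omega$ corresponds under (3) to a compact set in $z$. ∎

&nbsp;

The proof of Theorem 2 rests on a different observation. In the variables (3), decay at infinity says that both velocity and pressure vanish on the inflow plane $x_1=0$. These zero data will be continued downstream.

The tool is Hörmander's Carleman estimate [14, §8.3]. Let $\varphi_0$ be smooth on a closed ball in $\mathbb R^3$, with $\nabla\varphi_0\ne0$ and

$$
\varphi_0''(k,k)+\varphi_0''(\nabla\varphi_0,\nabla\varphi_0)>0\quad\text{whenever }k\perp\nabla\varphi_0,\ |k|=|\nabla\varphi_0|.\tag{17}
$$

Put $\Delta_\lambda=e^{\lambda\varphi_0}\Delta e^{-\lambda\varphi_0}$ and $L=\lambda^2-\Delta$. Then, for large $\lambda$ and all $V\in H^2$ supported in the open ball,

$$
\|LV\|\le C\lambda^{1/2}\|\Delta_\lambda V\|.\tag{18}
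$$

Norms are $L^2$ norms. The next lemma is the standard shift of (18) to negative Sobolev order. Its $H^{-1}$ analogue was used for the Navier–Stokes pressure in [15].

**Lemma 1.** *Let $P,G,F,H\in L^2$ be supported in a fixed smaller concentric ball, with $\Delta P=\partial_i\partial_jG_{ij}+\operatorname{div}F+H$. For large $\lambda$,*

$$
\|e^{\lambda\varphi_0}P\|\le C\lambda^{1/2}\|e^{\lambda\varphi_0}G\|+C\lambda^{-1/2}\big\|e^{\lambda\varphi_0}(|F|+|H|)\big\| .
$$

*Proof.* Extend $\varphi_0$ to a smooth function of compact support. Put $Q=e^{\lambda\varphi_0}P$ and $V=L^{-1}Q$. The kernel of $L^{-1}$ is $e^{-\lambda|x|}/(4\pi|x|)$, so $V$ is exponentially small in $H^2$, relative to $\|Q\|$, away from the smaller ball. Applying (18) to a cutoff of $V$ and absorbing the errors gives $\|Q\|\le C\lambda^{1/2}\|\Delta_\lambda V\|$. Now

$$
\Delta_\lambda V=L^{-1}\Delta_\lambda Q+L^{-1}[L,\Delta_\lambda]V,\qquad \|[L,\Delta_\lambda]V\|\le C\lambda\|LV\| .
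$$

The commutator term is at most $C\lambda^{-1}\|Q\|$ and is absorbed. Finally $\Delta_\lambda Q=e^{\lambda\varphi_0}\Delta P$. For $|\beta|\le2$, the operator $L^{-1}e^{\lambda\varphi_0}\partial^\beta e^{-\lambda\varphi_0}$ has norm $O(\lambda^{|\beta|-2})$, which gives the result. ∎

The factor $\lambda^{1/2}$ prevents a direct absorption of the quadratic term in the pressure equation. The next lemma overcomes this loss by an iteration over level sets, in the manner of De Giorgi.

**Lemma 2.** *Let $(q,p)$ be a bounded solution of (4) and (5) near a point $Y_0\in\mathbb R^4$, where $\boldsymbol u(x)$ is smooth and divergence free and $c(x)>0$ is smooth. Suppose that $q$ has modulus of continuity $C|\log\rho|^{-\gamma}$ with $\gamma>1/2$. Let $\Theta\in C^1$ satisfy $\nabla\Theta\neq0$ and $(c\,\partial_t+\boldsymbol u\cdot\nabla)\Theta>0$ at $Y_0$. If $(q,p)$ vanishes on $\{\Theta<\Theta(Y_0)\}$ near $Y_0$, then it vanishes near $Y_0$.*

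*Proof.* Take $Y_0=0$. The differential of $\Theta$ there is a positive multiple of that of $n\cdot x-V_0t$, with $|n|=1$ and $2\nu:=\boldsymbol u(0)\cdot n-c(0)V_0>0$. Put $\tilde x=x-V_0tn$ and

$$
\varphi=\varphi_0(\tilde x)-t^2,\qquad \varphi_0=-n\cdot\tilde x+3(n\cdot\tilde x)^2-|\tilde x|^2 .
$$

At the origin the expression in (17) equals $-2+4>0$, and $(c\,\partial_t+\boldsymbol u\cdot\nabla)\varphi=-2\nu$. Fix a small ball $\mathcal B=\{|\tilde x|^2+t^2<\varrho^2\}$, with $\varrho<1/3$, such that Lemma 1 applies on its time slices and $(c(0)\partial_t+\boldsymbol u(0)\cdot\nabla)\varphi\le-3\nu/2$ on it.

Replace $q,p,\boldsymbol u,c$ by their values at $(\epsilon x,\epsilon t)$. The equations are unchanged. The bounds on $p$, on the derivatives of $\boldsymbol u$ and $c$, and on the modulus of $q$ are uniform in $\epsilon\le1$. All constants below are independent of $\epsilon$.

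As $\epsilon\to0$ we have $\sup_{\mathcal B}|q|\to0$, because $q(0)=0$. So for small $\epsilon$,

$$
\big(c\,\partial_t+(\boldsymbol u+q)\cdot\nabla\big)\varphi\le-\nu\quad\text{on }\mathcal B.
$$

Also, the support $\Sigma$ of $(q,p)$ in $\mathcal B$ lies in $\{n\cdot\tilde x\ge-o(1)\}$. Hence $\varphi\le o(1)-|\tilde x|^2-t^2$ on $\Sigma$. With $h_0=-\varrho^2/5$, it follows that $\Sigma\cap\{\varphi\ge h_0\}\subset\frac12\mathcal B$.

Take $\chi\in C_c^\infty(\mathcal B)$, $0\le\chi\le1$, equal to one on $\frac34\mathcal B$. Write $\|F\|_\lambda=\|\chi e^{\lambda\varphi}F\|_{L^2(\mathbb R^4)}$. Terms containing derivatives of $\chi$ are supported where $\varphi<h_0$. Testing (5) with $\chi^2e^{2\lambda\varphi}$ gives

$$
\nu\lambda\|q\|_\lambda^2\le C\lambda\|p\|_\lambda\|q\|_\lambda+C\|q\|_\lambda^2+Ce^{2\lambda h_0}.
$$

For large $\lambda$, therefore, $\|q\|_\lambda\le C\|p\|_\lambda+Ce^{\lambda h_0}$.

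Next divide the momentum equation by $c$ and take the divergence. The time derivative drops out. Using $\operatorname{div}\operatorname{div}(\boldsymbol u\vee q)=2\operatorname{div}(q\cdot\nabla\boldsymbol u)$, we get

$$
\Delta p=-\partial_i\partial_j(q_iq_j)+\operatorname{div}F+H,\qquad |F|+|H|\le C(|q|+|p|).
$$

Apply Lemma 1 to $\chi p$ for almost every $t$, and integrate in $t$. This gives

$$
\|p\|_\lambda\le C\lambda^{1/2}\big\||q|^2\big\|_\lambda+C\lambda^{-1/2}(\|q\|_\lambda+\|p\|_\lambda)+Ce^{\lambda h_0}.
$$

Combining the two estimates, for all large $\lambda$,

$$
\|q\|_\lambda+\|p\|_\lambda\le C_0\lambda^{1/2}\big\||q|^2\big\|_\lambda+C_0e^{\lambda h_0}.\tag{19}
$$

For $h_0\le h<0$, let $\mathsf P(h,\lambda)$ be the statement that $|q|\le(2C_0\lambda^{1/2})^{-1}$ on $\mathcal B\cap\{\varphi\ge h\}$. If it holds, split the quadratic term of (19) at the level $h$. The part above that level is absorbed, leaving

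$$
\|q\|_\lambda+\|p\|_\lambda\le C\lambda^{1/2}e^{\lambda h}.\tag{20}
$$

Fix $a\in(0,1)$ with $(1-a)\gamma>1/2$. Put $\delta=\lambda^{-a}$ and $\rho=e^{-\lambda\delta/8}$. Let $Y\in\Sigma$ satisfy $\varphi(Y)\ge h+\delta$. For large $\lambda$, the ball of radius $\rho$ about $Y$ lies in $\{\chi=1,\ \varphi\ge h+\delta/2\}$. Comparing $q(Y)$ with its mean over this ball and using (20), we obtain

$$
|q(Y)|\le C(\lambda\delta)^{-\gamma}+C\rho^{-2}\lambda^{1/2}e^{-\lambda\delta/2}\le C\lambda^{-(1-a)\gamma}.
$$

So there is $\lambda_1$, independent of $h$ and $\epsilon$, such that

$$
\mathsf P(h,\lambda)\ \Longrightarrow\ \mathsf P(h+\lambda^{-a},2\lambda)\qquad(\lambda\ge\lambda_1).
$$

Enlarge $\lambda_1$ so that $\sum_{j\ge0}(2^j\lambda_1)^{-a}\le|h_0|/2$. Then choose $\epsilon$ so small that $\mathsf P(h_0,\lambda_1)$ holds. By induction, $\mathsf P(h_0/2,2^j\lambda_1)$ holds for every $j$. Letting $j\to\infty$ in (20) gives $\chi q=0$ and $\chi p=0$ on $\{\varphi>h_0/2\}$. This set is a neighbourhood of the origin. ∎

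**Proof of Theorem 2.** Let $\mathcal O=\mathbb R^4\setminus\{x_1\le0,\ x_2=0\}$. Since $u'$ is a Schwartz function, $\boldsymbol u$ and $c$ extend smoothly to $\mathcal O$ by their free-stream values. Extend $q$ and $p$ by zero.

Relations (4) and (5) persist on $\mathcal O$. Indeed, cutting off a test function near $x_1=0$ produces an error bounded by $C\delta^{-1}\int_{\delta<x_1<2\delta}(|q|+|p|)$, taken over a bounded set. This tends to zero by dominated convergence, because $|(s_1,s_3)|\to\infty$ as $x_1\to0$ whenever $(x_3,t)\neq0$.

The extended $q$ has the modulus required in Lemma 2, locally in $\mathcal O$. This needs checking only near $x_1=0$, where $|z|\ge C^{-1}/x_1$ and $|\nabla_{x,t}z|\le C/x_1^2$. Consider two points at a small distance $\rho$. If both have $x_1\ge\rho^{1/4}$, their $z$-distance is $O(\rho^{1/2})$ and the first bound in (7) applies. Otherwise both have $x_1\le2\rho^{1/4}$, and the second bound applies.

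The mean stream function is $\Psi=x_2u-x_1v$, which equals $x_1f(y)$ for $x_1>0$. On $\mathcal O\cap\{\Psi\ne0\}$ put

$$
\Theta=x_1+\Psi^2+\Psi^{-2}+x_3^2+\kappa\sqrt{1+t^2},\qquad 0<\kappa<\frac{\inf u}{\sup c}.
$$

Since $\boldsymbol u\cdot\nabla\Psi=0$, we have $\boldsymbol u\cdot\nabla\Theta=u>0$. Hence $\nabla\Theta\ne0$ and $(c\,\partial_t+\boldsymbol u\cdot\nabla)\Theta>0$.

The sublevel sets of $\Theta$ in $\{x_1\ge0\}$ are compact subsets of $\mathcal O\cap\{\Psi\ne0\}$. Suppose that the support of $(q,p)$ meets $\{\Psi\neq0\}$. Then $\Theta$ attains its minimum over that part of the support. By Lemma 2 the minimum point is not in the support, a contradiction. So $(q,p)$ is supported in the null set $\{\Psi=0\}$, and it vanishes.

The last assertion follows from the commutator argument of Constantin, E and Titi, in the local form of Duchon and Robert [16]. Let $q$ be locally $C^\beta$. Mollify (4) in $(x,t)$ at scale $\delta$, and test it with $q_\delta$ times a cutoff. The commutators involving $c$ and $\boldsymbol u$ are $O(\delta^{1+\beta})$, and $(q\otimes q)_\delta-q_\delta\otimes q_\delta=O(\delta^{2\beta})$. The first derivatives of $q_\delta$ are $O(\delta^{\beta-1})$. The pressure term converges because $\operatorname{div}q_\delta=0$. The error is thus $O(\delta^{3\beta-1})$, and for $\beta>1/3$ relation (5) holds with equality. ∎

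&nbsp;

The two theorems can now be compared with the computation of [1].

Solitary waves of (1) do exist. On the range of an experiment they can match smooth positive definite fits to all the quantities of Figs. 2 and 3 of [1] exactly, for either phase velocity. They can match any other positive definite profile with $R_{13}=R_{23}=0$ equally well. The equations, the decay conditions and the energy inequality therefore do not determine the stresses. By Theorem 1(b), adding the mean momentum equation selects neither the spreading rate nor the mean profile.

Regularity cannot provide the missing selection, since the only dissipative wave satisfying (7) is zero. Theorem 2 does not concern the discrete equations of [1]. It shows that their steady states cannot converge, as the mesh is refined and the box enlarged, to a nonzero regular solitary wave.

The waves constructed here are rough, extend to large negative $s_1$, and come with no useful bound on their amplitude. Their stress outside $I$ and their two-point correlations are not prescribed, and no resemblance to the computed wave is claimed. Continuous waves that violate (5) or (7) are not excluded. The system with viscosity, or with the variable $s_2$ retained, is not treated.
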